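\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Rp}{\mathcal{R}_+}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Singular polynomials from commuting Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be an irreducible finite Coxeter group with reflection representation $V$ and Coxeter number $h$. Feigin and Silantyev found all the singular polynomials of type $V$ for the rational Cherednik algebra $H_c(W)$ with constant parameter $c$. Such polynomials exist exactly when $c=(d-1)/h+m$, where $d$ is a degree of $W$ and $m\in\Z_{\ge0}$, and they are given by an explicit formula in the Saito polynomials. We give a short proof of this theorem which does not use the theory of Frobenius manifolds. It starts from a degree count showing that the Hessian matrices of the Saito polynomials commute.
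\end{abstract}

\maketitle

\section{Introduction}

This paper is about two families of polynomials attached to an irreducible finite Coxeter group $W$ with reflection representation $V$. The first family consists of the Saito polynomials~\cite{SYS,Saito}. These are basic invariants $t^1,\ldots,t^n$ chosen so that the Gram matrix of their gradients has constant derivative with respect to $t^1$, the invariant of the highest degree $h$. They are the flat coordinates of Dubrovin's Frobenius structure on $V/W$~\cite{Dub93}.

The second family consists of the singular polynomials, which form the joint kernel of the Dunkl operators~\cite{Dunkl} with a constant parameter $c$. They generate submodules in the polynomial representation of the rational Cherednik algebra $H_c(W)$~\cite{EG}. Dunkl, de Jeu and Opdam determined the values of $c$ for which non-constant singular polynomials exist~\cite{DJO}. For $c\in 1/h+\Z_{\ge0}$ a copy of $V$ consisting of singular polynomials was obtained in~\cite{BEG} (see also~\cite{Go}).

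Feigin and Silantyev linked the two families in~\cite{FS}. They proved that $V$ occurs among the singular polynomials if and only if $c=(d-1)/h+m$ for a degree $d$ of $W$ and some $m\in\Z_{\ge0}$. It then occurs in degree $d-1+hm$, as many times as $d$ occurs among the degrees, and it is given by an explicit formula in the Saito polynomials \cite[Theorem 3.16, Corollary 4.10]{FS}. Their proof takes four results from Dubrovin's work: the Frobenius structure on $V/W$, the formula for its almost dual prepotential, the form of the twisted period equations in the flat coordinates, and the lowering of the parameter in these equations~\cite{Dub93,Dub04}. To these it adds an integrability lemma, an inversion of the lowering by means of local solutions, and a descending induction on $c$. We know of no other proof of the full theorem. Almost duality has since been extended to complex reflection groups~\cite{AL,KMS}, while the applications in \cite{FV,KLS,Kang} quote the result from~\cite{FS}.

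The proof given here needs none of these steps. Apart from the existence of the Saito polynomials, which the statement itself requires, it uses only classical invariant theory. It does not even use the commutativity of the Dunkl operators. We first show that the Hessians of the Saito polynomials commute (Lemma~\ref{commute}), so that they define a multiplication of vectors. A computation of one trace identifies this multiplication with the reflection term of the Dunkl operators (Proposition~\ref{roots}). The formula of~\cite{FS} is then checked by differentiating it (Theorem~\ref{existence}). Finally, evaluation at a single point shows that there are no other solutions (Theorem~\ref{basis} and Corollary~\ref{all}).

Several ingredients have earlier sources. The multiplication is Dubrovin's almost dual product, and Proposition~\ref{roots} is in substance his formula for it~\cite{Dub04}, which we reprove. The idea of obtaining that formula from the poles along the mirrors is also his. Lemma~\ref{commute} is a form of the associativity established in~\cite{Dub93}, and counting degrees in $t^1$ goes back to Saito~\cite{Saito}. The recursion in Section~3 and the calculation in Lemma~\ref{dunkl} come from~\cite{FS}. We follow Feigin and Veselov~\cite{FV} in treating the solutions as vector fields. A relation between the Hessians and gradients of two twisted periods, close to Lemma~\ref{commute}, is studied in~\cite{KLS,Kang}, where it is deduced from the twisted period equations. The point used in Section~4 is an eigenvector of a Coxeter element, and Satake described the Saito polynomials by their expansions at such a point~\cite{Satake}. What we add is the direct route from Saito's condition to the theorem.

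\section{Hessians of the Saito polynomials}

Let $V=\C^n$ be the complexified reflection representation of $W$, with the invariant bilinear form $(\cdot,\cdot)$ and orthonormal coordinates $x=(x_1,\ldots,x_n)$. Let $\Rp$ be the set of positive roots, normalized by $(\gamma,\gamma)=2$, so that the reflections are $s_\gamma v=v-(\gamma,v)\gamma$. Let $h=d_1\ge\ldots\ge d_n=2$ be the degrees of $W$. Put
$$
\bar\alpha=n+1-\alpha,\qquad c_\alpha=\frac{d_\alpha-1}{h}.
$$
Then $0<c_\alpha<1$, and $c_\alpha+c_{\bar\alpha}=1$ by the duality of the degrees \cite[Chapter 3]{Hum}. We use the following three facts.

\smallskip
\noindent{\it Saito polynomials} (\cite{SYS,Saito}, see also \cite[Corollary 2.4]{Dub93}). The ring $\C[x]^W$ has algebraically independent homogeneous generators $t^1,\ldots,t^n$, $\deg t^\alpha=d_\alpha$, whose gradients $X^\alpha=\grad t^\alpha$ satisfy
\begin{equation}\label{saito}
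g^{\alpha\beta}:=(X^\alpha,X^\beta)=\delta_{\bar\alpha\beta}\,t^1+g_0^{\alpha\beta}(t^2,\ldots,t^n)
\end{equation}
for some polynomials $g_0^{\alpha\beta}$.

\smallskip
\noindent{\it The Jacobian} \cite[Section 3.13]{Hum}. The determinant $J=\det(X^1,\ldots,X^n)$ is a nonzero constant multiple of $\prod_{\gamma\in\Rp}(\gamma,x)$.

\smallskip
\noindent{\it Solomon's theorem} \cite{Sol}. If a $W$-invariant differential form on $V$ has polynomial coefficients, then its coefficients in the basis of wedge products of $dt^1,\ldots,dt^n$ are polynomials in $t^1,\ldots,t^n$.

\smallskip
Away from the mirrors $(\gamma,x)=0$ the vectors $X^\alpha$ form a basis of $V$. Let $Y_\alpha$ be the dual basis, $(X^\alpha,Y_\beta)=\delta_{\alpha\beta}$. We write $\p_u$ for the derivative along $u$, so that $\p_{Y_\alpha}=\p/\p t^\alpha$. Let $H^\alpha$ be the Hessian matrix of $t^\alpha(x)$. It is symmetric, and
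\begin{equation}\label{hess}
\p_uX^\alpha=H^\alpha u,\qquad H^\alpha x=hc_\alpha X^\alpha,
\end{equation}
where the second equality is Euler's identity.

\begin{lemma}\label{commute}
The matrices $H^1,\ldots,H^n$ commute.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the matrices with columns $X^\lambda$ and $Y_\lambda$. Put $G=X^TX=(g^{\lambda\mu})$ and $K^\alpha=X^TH^\alpha X$. Since $Y=XG^{-1}$ and $XG^{-1}X^T=1$, we have
\begin{equation}\label{comm}
Y^T[H^\alpha,H^\beta]\,Y=G^{-1}\big(K^\alpha G^{-1}K^\beta-K^\beta G^{-1}K^\alpha\big)G^{-1}.
\end{equation}
The entries of the left-hand side are the coefficients, in the basis $dt^\lambda\wedge dt^\mu$, of the invariant polynomial $2$-form $\omega(u,v)=(u,[H^\alpha,H^\beta]v)$. By Solomon's theorem they are polynomials in $t^1,\ldots,t^n$.

Now fix $t^2,\ldots,t^n$ and let $t^1\to\infty$. By~\eqref{saito} we have $G^{-1}=O(1/t^1)$. By~\eqref{hess} and the symmetry of the Hessians, the entries of $K^\alpha$ are given by
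$$
2(X^\lambda,H^\alpha X^\mu)=\p_{X^\lambda}g^{\alpha\mu}+\p_{X^\mu}g^{\alpha\lambda}-\p_{X^\alpha}g^{\lambda\mu}.
$$
Here $\p_{X^\lambda}=\sum_\nu g^{\lambda\nu}\p/\p t^\nu$, and the matrices $\p G/\p t^\nu$ do not depend on $t^1$. Hence $K^\alpha=O(t^1)$, and the right-hand side of~\eqref{comm} is $O(1/t^1)$. A polynomial in $t^1$ which tends to zero at infinity vanishes, so $[H^\alpha,H^\beta]=0$.
\end{proof}

At each point $x$ outside the mirrors define a multiplication on $V$ by
$$
u\circ v=L_uv,\qquad L_u=\sum_{\alpha=1}^n\frac{(u,Y_\alpha)}{c_\alpha}\,H^\alpha .
$$
Thus $L_{X^\alpha}=H^\alpha/c_\alpha$. The operators $L_u$ are symmetric, they commute by Lemma~\ref{commute}, and $L_ux=hu$ by~\eqref{hess}. Therefore
$$
h\,u\circ v=L_uL_vx=L_vL_ux=h\,v\circ u .
$$
It follows that $(u\circ v,w)$ is symmetric in all three arguments.

\begin{definition}
For $c\in\C$ let $\Sol_c$ be the space of $W$-equivariant polynomial maps $P\colon V\to V$ such that
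\begin{equation}\label{system}
\p_uP=c\,u\circ P\qquad\text{for all }u\in V.
\end{equation}
\end{definition}

Both sides of~\eqref{system} are linear in $u$ at each point, so $u$ may be allowed to depend on $x$. Taking $u=x$ we see that the elements of $\Sol_c$ are homogeneous of degree $ch$. We have $X^\alpha\in\Sol_{c_\alpha}$, because $H^\alpha u=c_\alpha X^\alpha\circ u$. Hence for any $P\in\Sol_c$ the Leibniz rule gives
\begin{equation}\label{leibniz}
\p_u(P,X^\beta)=(c+c_\beta)(u\circ P,X^\beta).
\end{equation}
For $P=X^\alpha$ and $u=Y_1$ this reads $\delta_{\bar\alpha\beta}=(c_\alpha+c_\beta)(Y_1\circ X^\alpha,X^\beta)$. Since $c_\alpha+c_\beta>0$ and $c_\alpha+c_{\bar\alpha}=1$, we obtain
\begin{equation}\label{unit}
Y_1\circ X^\alpha=Y_{\bar\alpha}.
\end{equation}

Next we express the multiplication through the roots.

\begin{proposition}[cf.~\cite{Dub04}]\label{roots}
For all $u,v\in V$,
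$$
u\circ v=\sum_{\gamma\in\Rp}\frac{(\gamma,u)(\gamma,v)}{(\gamma,x)}\,\gamma .
$$
\end{proposition}

\begin{proof}
We first find the trace of $L_u$. By~\eqref{unit} its diagonal entries in the basis $X^\alpha$ are
$$
\tau_\alpha=(L_uX^\alpha,Y_\alpha)=(L_{Y_1}L_uX^\alpha,X^{\bar\alpha}).
$$
The operator $L_{Y_1}L_u$ is symmetric, so $\tau_\alpha=\tau_{\bar\alpha}$. Using $c_\alpha+c_{\bar\alpha}=1$ and the formula for the derivative of a determinant, we get
$$
\tr L_u=2\sum_\alpha c_\alpha\tau_\alpha=2\sum_\alpha(\p_uX^\alpha,Y_\alpha)=2\,\frac{\p_uJ}{J}=2\sum_{\gamma\in\Rp}\frac{(\gamma,u)}{(\gamma,x)}.
$$
Since $(\gamma,\gamma)=2$, this means that the symmetric tensor
\begin{equation}\label{T}
T(u,v,w)=(u\circ v,w)-\sum_{\gamma\in\Rp}\frac{(\gamma,u)(\gamma,v)(\gamma,w)}{(\gamma,x)}
\end{equation}
satisfies $\sum_iT(u,e_i,e_i)=0$ for any orthonormal basis $e_i$. For constant $u,v,w$ it is a homogeneous rational function of degree $-1$, regular outside the mirrors. It suffices to show that it has no pole along any mirror, for then it is a polynomial of negative degree and so vanishes.

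Fix $\gamma\in\Rp$ and suppose that $(u,\gamma)=0$. Then $(u,Y_\alpha)$ is $s_\gamma$-invariant. The function $J\cdot(u,Y_\alpha)$ is a polynomial by Cramer's rule, and it changes sign under $s_\gamma$, so it is divisible by $(\gamma,x)$. Thus $L_u$ has no pole along the mirror of $\gamma$. Neither has the sum in~\eqref{T}, since its $\gamma$-term is zero. By symmetry, $T$ has no pole along this mirror whenever one of its three arguments is orthogonal to $\gamma$. In an orthonormal basis with $e_1=\gamma/\sqrt2$ the only remaining component is
$$
T(e_1,e_1,e_1)=-\sum_{i>1}T(e_1,e_i,e_i),
$$
which therefore has no pole there either.
\end{proof}

The Dunkl operators with parameter $c$ are
$$
\nabla_u=\p_u-c\sum_{\gamma\in\Rp}\frac{(\gamma,u)}{(\gamma,x)}(1-s_\gamma),\qquad u\in V,
$$
and $q\in\C[x]$ is {\it singular} if $\nabla_uq=0$ for all $u\in V$.

\begin{lemma}\label{dunkl}
An equivariant polynomial map $P\colon V\to V$ belongs to $\Sol_c$ if and only if the polynomials $(\zeta,P)$, $\zeta\in V$, are singular for the parameter $c$.
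\end{lemma}

\begin{proof}
Equivariance gives $P(x)-P(s_\gamma x)=(\gamma,P(x))\gamma$. So by Proposition~\ref{roots} we have $\nabla_u(\zeta,P)=(\zeta,\p_uP-c\,u\circ P)$.
\end{proof}

In particular, the derivatives $\p_\zeta t^\alpha$ are singular for $c=c_\alpha$.

\section{Raising the parameter}

We now pass from the parameter $c$ to $c+1$.

\begin{lemma}\label{shift}
Let $c>0$ and $P\in\Sol_c$. Then
$$
\widehat P=\sum_{\alpha=1}^nf_\alpha X^\alpha,\qquad\text{where}\quad f_\alpha=\frac{(P,X^{\bar\alpha})}{c+c_{\bar\alpha}},
$$
belongs to $\Sol_{c+1}$.
\end{lemma}

\begin{proof}
The $f_\alpha$ are invariant polynomials, so $\widehat P$ is polynomial and equivariant. By~\eqref{unit} the operator $Uv=\sum_\alpha(v,X^{\bar\alpha})X^\alpha$ is inverse to $L_{Y_1}$, so it commutes with every $L_u$. By~\eqref{leibniz} we have $\p_uf_\alpha=(u\circ P,X^{\bar\alpha})$, and hence
$$
\sum_\alpha(\p_uf_\alpha)X^\alpha=U(u\circ P)=u\circ UP=u\circ\sum_\alpha(c+c_{\bar\alpha})f_\alpha X^\alpha .
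$$
Adding $\sum_\alpha f_\alpha\,\p_uX^\alpha=u\circ\sum_\alpha c_\alpha f_\alpha X^\alpha$ gives $\p_u\widehat P=(c+1)\,u\circ\widehat P$.
\end{proof}

Starting from the gradients of the Saito polynomials we obtain the first half of the theorem of Feigin and Silantyev.

\begin{theorem}[{\cite[Theorem 3.16, Corollary 4.3]{FS}}]\label{existence}
For $1\le\beta\le n$ define
\begin{equation}\label{rec}
P_{\beta,0}=X^\beta,\qquad P_{\beta,m}=\sum_{\alpha=1}^n\frac{(P_{\beta,m-1},X^{\bar\alpha})}{c_\beta-c_\alpha+m}\,X^\alpha\quad(m\ge1).
\end{equation}
Then for all $m\in\Z_{\ge0}$ and $\zeta\in V$ the polynomial $(\zeta,P_{\beta,m})$ is singular for $c=(d_\beta-1)/h+m$ and homogeneous of degree $d_\beta-1+hm$. It equals $\p_\zeta Q_{\beta,m}$, where
$$
Q_{\beta,m}=\frac{(x,P_{\beta,m})}{d_\beta+hm}\in\C[x]^W.
$$
\end{theorem}

\begin{proof}
The denominator in~\eqref{rec} equals $(c_\beta+m-1)+c_{\bar\alpha}$. So Lemma~\ref{shift} and induction show that $P=P_{\beta,m}$ belongs to $\Sol_c$ with $c=c_\beta+m$. Thus $P$ is homogeneous of degree $ch$, and its components are singular by Lemma~\ref{dunkl}. Finally,
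$$
\p_\zeta(x,P)=(\zeta,P)+c\,(\zeta\circ x,P)=(1+ch)(\zeta,P),
$$
and $1+ch=d_\beta+hm$.
\end{proof}

\begin{remark}
Write $P_{\beta,m}=\sum_\alpha\xi^{(m)}_\alpha X^\alpha$, so that $\xi^{(0)}_\alpha=\delta_{\alpha\beta}$. Let $\mathsf U$ be the matrix with the entry $g^{\lambda\bar\alpha}$ in row $\lambda$ and column $\alpha$, and let $\Lambda=-\Diag(c_1,\ldots,c_n)$. Then~\eqref{rec} says that the row vector $\xi^{(m)}$ is
$$
\xi^{(m)}=\xi^{(0)}\,\mathsf U(\Lambda+c_\beta+1)^{-1}\cdots\mathsf U(\Lambda+c_\beta+m)^{-1}.
$$
This is the form in which the formula is stated in~\cite{FS}.
\end{remark}

\section{The isotypic component of the reflection representation}

It remains to show that the maps $P_{\beta,m}$ are linearly independent and give all the solutions.

\begin{theorem}\label{basis}
For any $c\in\C$ the maps $P_{\beta,m}$ with $c_\beta+m=c$ form a basis of $\Sol_c$. In particular, $\Sol_c=0$ if there are no such pairs $(\beta,m)$.
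\end{theorem}

\begin{proof}
The quotient map $t=(t^1,\ldots,t^n)\colon V\to\C^n$ is surjective, so there is a point $x_0$ with $t(x_0)=(1,0,\ldots,0)$. The polynomials $g^{\alpha\beta}$ are homogeneous of positive degree in $x$, so~\eqref{saito} gives $g^{\alpha\beta}(x_0)=\delta_{\bar\alpha\beta}$. Hence the vectors $X^\alpha(x_0)$ form a basis, and $x_0$ lies on no mirror. By~\eqref{rec},
$$
P_{\beta,m}(x_0)=\frac1{m!}\,X^\beta(x_0).
$$
It is therefore enough to prove that the map $P\mapsto P(x_0)$ is injective on $\Sol_c$, and that its image lies in the span of those $X^\beta(x_0)$ for which $c-c_\beta\in\Z_{\ge0}$.

Suppose that a nonzero $P\in\Sol_c$ vanishes at $x_0$, to order exactly $k\ge1$. The coefficients of~\eqref{system} are regular at $x_0$, so all the first derivatives of $P$ vanish there to order at least $k$, which is impossible. This proves injectivity.

Now let $P\in\Sol_c$. Solomon's theorem for the $1$-form $(P,dx)$ gives $P=\sum_\beta\xi_\beta X^\beta$ with $\xi_\beta\in\C[t^1,\ldots,t^n]$. Since $P$ has degree $ch$, each $\xi_\beta$ is zero or homogeneous of degree $h(c-c_\beta)$ in $x$. If $\xi_\beta(x_0)\ne0$, then $\xi_\beta$ contains a monomial $(t^1)^m$ with $m\ge0$. This monomial has degree $hm$, so $c-c_\beta=m$.
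\end{proof}

This gives the second half of the theorem.

\begin{corollary}[{\cite[Corollary 4.10]{FS}}]\label{all}
The isotypic component of $V$ in $\C[x]$ contains a nonzero singular polynomial if and only if $c=(d-1)/h+m$ for a degree $d$ of $W$ and some $m\in\Z_{\ge0}$. In this case the polynomials
$$
\frac{\p Q_{\beta,m}}{\p x_i},\qquad 1\le i\le n,\quad d_\beta=d,
$$
of degree $d-1+hm$ form a basis of the space of singular polynomials in this component. They span one copy of $V$, except when $W=D_{2r}$ and $d=2r$. In that case $\beta\in\{r,r+1\}$, and they span two copies.
\end{corollary}

\begin{proof}
The singular polynomials form a $W$-module $M$, since $w\nabla_uw^{-1}=\nabla_{wu}$. The $W$-homomorphisms $V\to\C[x]$ are the maps $\zeta\mapsto(\zeta,P)$ with $P$ polynomial and equivariant. So Lemma~\ref{dunkl} identifies $\operatorname{Hom}_W(V,M)$ with $\Sol_c$, and $P\otimes\zeta\mapsto(\zeta,P)$ is an isomorphism from $\Sol_c\otimes V$ onto the isotypic component of $V$ in $M$. Now apply Theorems~\ref{basis} and~\ref{existence}. As $0<c_\beta<1$, the equality $c=c_\beta+m$ determines $m$ and $d_\beta$. The only repeated degree of an irreducible Coxeter group is $d_r=d_{r+1}=2r$ in type $D_{2r}$ \cite[Section 3.7]{Hum}.
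\end{proof}

\begin{remark}
The ideal generated by any of these copies of $V$ is a nonzero proper $H_c(W)$-submodule of $\C[x]$. Indeed, it is $W$-stable, and for singular $q$ and any $f\in\C[x]$ we have
$$
\nabla_u(fq)=(\p_uf)\,q-c\sum_{\gamma\in\Rp}(\gamma,u)\,\frac{f-s_\gamma f}{(\gamma,x)}\,s_\gamma q .
$$
\end{remark}

The classification of the invariant polynomial twisted periods follows as well.

\begin{corollary}[{\cite[Theorem 4.8, Corollary 4.9]{FS}}]
The polynomials $1$ and $Q_{\beta,m}$ with $c_\beta+m=c$ form a basis of the space of solutions $p\in\C[x]^W$ of the system
$$
\p_u\p_vp=c\sum_{\gamma\in\Rp}\frac{(\gamma,u)(\gamma,v)}{(\gamma,x)}\,\p_\gamma p,\qquad u,v\in V.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{roots} the system says that $\grad p\in\Sol_c$. Since $\grad Q_{\beta,m}=P_{\beta,m}$, the claim follows from Theorem~\ref{basis}.
\end{proof}

\begin{example}
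Let $W=D_3$, with degrees $4,3,2$. Up to constant factors,
$$
t^1=a\sum_ix_i^4+b\sum_{i<j}x_i^2x_j^2,\qquad t^2=x_1x_2x_3,\qquad t^3=\sum_ix_i^2 .
$$
Applying $H^1H^2=H^2H^1$ to the vector $x$ gives $2H^1X^2=3H^2X^1$. The coefficients of $x_1^2x_2x_3$ in the first components give $24a+16b=12b$, so $b=-6a$. Thus the derivatives of $\sum_ix_i^4-6\sum_{i<j}x_i^2x_j^2$ span the only singular copy of $V$ for $c=3/4$.
\end{example}

\end{document}
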